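# Interval Scheduling and Odd Paths: A One-Gadget Proof of a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheduling problems with two kinds of conflicts lead to Independent Set on the edge-wise union of two graphs. Van Bevern, Mnich, Niedermeier, and Weller classified this problem for graph classes that are closed under induced subgraphs and disjoint unions and contain a graph with an edge. It is solvable in $O(n^{1.5})$ time if both classes consist of cluster graphs, and NP-hard in every other case. This note makes two contributions:

1. We prove the full dichotomy by a single reduction from unrestricted Independent Set. The only gadget is a path. Earlier proofs use variable and clause gadgets, or rely on hardness for a special class of cubic graphs.
2. As a supplement, we give a self-contained proof of the same authors' fixed-parameter bounds for Job Interval Selection. A known determinant technique replaces perfect hash families and improves their deterministic running time.

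## 1 Introduction

A job may be executable in several time intervals. Two intervals are then in conflict if they overlap or if they belong to the same job. Each kind of conflict defines a graph, and a schedule must be an independent set in both. This leads to the following problem.

> **Common Independent Set**
> **Input:** Graphs $G_1=(V,E_1)$ and $G_2=(V,E_2)$, and an integer $k$.
> **Question:** Are there $k$ vertices that are pairwise non-adjacent in both graphs?

For two interval graphs, the problem is called 2-Union Independent Set. If moreover $G_2$ is a *cluster graph*, that is, a disjoint union of cliques, it is called Job Interval Selection.

The first main result of van Bevern et al. (2015, Theorem 1) determines for which pairs of graph classes Common Independent Set is tractable. Our subject is the proof of that theorem. Its difficulty lies in one case: $G_1$ is a disjoint union of paths on at most three vertices, and the edges of $G_2$ form a matching.

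### 1.1 Known Results

**Results on the dichotomy.** Polynomial-time solvability for two cluster graphs was noted by Bar-Yehuda et al. (2006) and by Halldórsson and Karlsson (2006). Spieksma (1999) showed that Job Interval Selection is APX-hard. Two earlier proofs explicitly treat the case singled out above.

Van Bevern et al. (2015) adapt a reduction from 3-SAT by Garey et al. (1976). Variables become cycles, and clauses become triangles with pendant edges. Each clause gadget is then subdivided into a graph on 24 vertices. A labeling of the edges with three labels gives the split into $G_1$ and $G_2$.

Le and Pfender (2014, Theorems 4, 5, and 7) prove an equivalent hardness statement about rainbow matchings, together with an inapproximability bound. Theirs is the shortest earlier argument we know, but it needs hardness of Independent Set on bridgeless triangle-free cubic graphs. They extract this from a proof of Berman and Karpinski (1999). They then remove a perfect matching, which exists by Petersen's theorem, and replace the remaining cycles by short paths in a second reduction.

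**Results for the parameter $k$.** Van Bevern et al. (2015, Theorem 4) solve Job Interval Selection with error probability $\varepsilon$ in $O(5.5^k|\ln\varepsilon|\,n)$ time and $O(2^k\ell)$ space, where $\ell$ is the maximum interval length. Using the perfect hash families of Chen et al. (2007), they obtain deterministic time $O(12.8^k\gamma n)$ for $\gamma$ jobs. Bentert et al. (2019) and Fomin et al. (2024) extended fixed-parameter tractability to chordal graphs.

### 1.2 Our Results

**Results on the dichotomy.** We replace each vertex of an arbitrary graph by a path and attach its edges at every sixth position. Because six is even, the independence number changes by a known amount. Because six is a multiple of three, cutting every third path edge can avoid all attachment points. The cut edges and the original edges then form a matching, and only paths on at most three vertices remain.

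Replacing a vertex by a path of odd order is a classical way to reduce degrees. It amounts to repeated vertex splitting (see Alekseev and Lozin, 1998) and is related to the double subdivision of Poljak (1974). Our contribution is the observation that, with spacing six, this step alone proves the hardness half of the dichotomy. We prove everything we need about it.

| Proof | Starting problem | Construction | Further ingredient |
|---|---|---|---|
| van Bevern et al. | 3-SAT | variable and clause gadgets, then subdivision | three-label edge coloring |
| Le and Pfender | Independent Set on bridgeless triangle-free cubic graphs | two successive reductions | Petersen's theorem |
| this note | Independent Set on all graphs | one path per vertex | none |

*Table 1: Proofs of the hardness half of the dichotomy.*

**Results for the parameter $k$.** We solve Job Interval Selection deterministically in $4^kk^{O(1)}n$ time, which is within both time bounds above. The method is the sum of squared Vandermonde determinants that Brand et al. (2018) used to detect paths. We claim no new technique for this part.

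**Organization of this Work.** Section 2 fixes notation. Section 3 proves the dichotomy. Section 4, which is independent of Section 3, treats the parameter $k$.

## 2 Preliminaries

Graphs are finite, undirected, and given by adjacency lists. Graph classes are closed under isomorphism. We write $[n]=\{1,\dots,n\}$, $d(v)$ for the degree of a vertex $v$, and $\alpha(G)$ for the maximum size of an independent set in $G$. For an instance of Common Independent Set, let $n=|V|$ and $G_1\cup G_2=(V,E_1\cup E_2)$.

The path on $r$ vertices is denoted by $P_r$. A graph that is not a cluster graph has an induced $P_3$: take the first three vertices of a shortest path between two non-adjacent vertices of one component.

The proof of the dichotomy uses two published results:

- Deciding whether $\alpha(H)\ge h$ for a given graph $H$ and integer $h$ is NP-hard (Karp, 1972).
- A maximum matching in a bipartite graph with $N$ nodes and $M$ edges can be found in $O((N+M)\sqrt N)$ time (Hopcroft and Karp, 1973).

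## 3 A Complexity Dichotomy

We state the theorem, recall what it means for scheduling, and then prove its two parts.

**Theorem 1** (van Bevern et al., 2015). *Suppose that each of the graph classes $\mathcal C_1$ and $\mathcal C_2$ is closed under disjoint unions and induced subgraphs and contains a graph with an edge. On inputs with $G_1\in\mathcal C_1$ and $G_2\in\mathcal C_2$, Common Independent Set is*

*(i) solvable in $O(n^{1.5})$ time if all graphs in $\mathcal C_1\cup\mathcal C_2$ are cluster graphs, and*

*(ii) NP-hard in all other cases.*

For example, let $\mathcal C_1$ and $\mathcal C_2$ consist of the disjoint unions of paths on at most three and at most two vertices, respectively. This gives the following consequence, also due to van Bevern et al.

**Corollary 1.** *Job Interval Selection, and hence 2-Union Independent Set, is NP-hard even if each job has at most two intervals and each component of the interval graph is a path on at most three vertices.*

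For part (i), we use the same matching formulation as the original proof.

**Lemma 1.** *For cluster graphs $G_1$ and $G_2$, one can compute $\alpha(G_1\cup G_2)$ in $O(n^{1.5})$ time.*

*Proof.* Find the components of both graphs in $O(n)$ time by reading one adjacency list per component. Form a bipartite multigraph with the components of $G_1$ on one side and those of $G_2$ on the other. Each $v\in V$ becomes an edge joining the two components that contain $v$.

Two vertices are adjacent in $G_1\cup G_2$ exactly when their edges share an endpoint. Independent sets therefore correspond to matchings of the same size. The multigraph has $n$ edges and at most $2n$ nodes. Keep one edge from each parallel class, using bucket sort, and apply the Hopcroft–Karp algorithm. ∎

Part (ii) rests on the following reduction.

**Lemma 2.** *From a graph $H$ with $m$ edges, one can construct in polynomial time graphs $G_1$ and $G_2$ on a common set of $|V(H)|+12m$ vertices such that*

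*(a) each component of $G_1$ is a path on at most three vertices,*

*(b) the edges of $G_2$ form a matching, and*

*(c) $\alpha(G_1\cup G_2)=\alpha(H)+6m$.*

*Proof.* For each vertex $v$ of $H$, create a path
$$P(v)=(v_0,v_1,\dots,v_{6d(v)}),$$
and number the edges of $H$ at $v$ from $1$ to $d(v)$. If the edge $\{u,v\}$ has number $i$ at $u$ and number $j$ at $v$, add the *link* $\{u_{6i},v_{6j}\}$.

The graph $G_2$ receives all links and all path edges $\{v_p,v_{p+1}\}$ with $p\equiv1\pmod 3$. The graph $G_1$ receives the other path edges (Figure 1).

```
0---1===2---3---4===5---6---7===8---9---10===11---12
                        ‖                         ‖
                      link                      link
```

*Figure 1: The path $P(v)$ for $d(v)=2$. Single lines belong to $G_1$ and double lines to $G_2$.*

(a) The graph $G_1$ arises from the paths by deleting every third edge.

(b) The path edges of $G_2$ are pairwise disjoint and avoid all indices divisible by three. The links are pairwise disjoint and use only such indices.

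(c) Call $v_p$ *even* or *odd* according to the parity of $p$. The indices in an independent set of $P(v)$ differ pairwise by at least two. Hence the $3d(v)+1$ even vertices form the only independent set of $P(v)$ with more than $3d(v)$ vertices. Note also that $\sum_v3d(v)=6m$.

First, let $U$ be independent in $H$. Select the even vertices of $P(v)$ for each $v\in U$, and the $3d(v)$ odd vertices of $P(v)$ for each $v\notin U$. No path edge has both ends selected. Neither does a link, since its ends are even and it would come from an edge inside $U$. Thus $G_1\cup G_2$ has an independent set of size $|U|+6m$.

Second, let $I$ be independent in $G_1\cup G_2$. Let $U$ be the set of those $v$ for which $I$ contains all even vertices of $P(v)$. Summing over the paths gives $|I|\le|U|+6m$. The set $U$ is independent in $H$, since an edge inside $U$ would give a link inside $I$. ∎

*Proof of Theorem 1.* Part (i) is Lemma 1. For part (ii), assume by symmetry that $\mathcal C_1$ contains a graph that is not a cluster graph. Closure under induced subgraphs gives $P_1,P_2,P_3\in\mathcal C_1$ and $P_1,P_2\in\mathcal C_2$. By closure under disjoint unions, the graphs of Lemma 2 satisfy $G_1\in\mathcal C_1$ and $G_2\in\mathcal C_2$. Hence
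$$(H,h)\mapsto(G_1,G_2,h+6m)$$
is a polynomial-time reduction from Independent Set. ∎

This completes the proof of the dichotomy. The reduction also keeps two additional features of the original one.

First, $G_1\cup G_2$ is 3-edge-colorable: alternate two colors along the paths and give the links the third.

Second, the output has linear size. Under the Exponential Time Hypothesis, Independent Set has no $2^{o(|V(H)|+m)}$-time algorithm (Impagliazzo et al., 2001). This yields a lower bound.

**Corollary 2.** *Under the Exponential Time Hypothesis, no problem in Theorem 1(ii) is solvable in $2^{o(n)}$ time.*

## 4 Job Interval Selection

We use the colored formulation and input convention of van Bevern et al. (2015). We are given $n$ intervals $q=[s(q),e(q)]$ with endpoints in $[n]$, sorted by start point. Each has a color $\operatorname{col}(q)\in[\gamma]$ that names its job. We may assume $\gamma\le n$ and $1\le k\le n$. A machine word holds at least $\log n$ bits.

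A *chain* is a sequence of intervals, each starting after its predecessor ends. The question is whether there is a chain of $k$ intervals that is *colorful*, meaning that its colors are pairwise distinct.

**Theorem 2.** *Job Interval Selection can be solved*

*(i) deterministically in $4^kk^{O(1)}n\subseteq O(5.5^kn)$ time, and*

*(ii) with one-sided error probability $\varepsilon\le1/2$ in $O(5.5^k|\ln\varepsilon|\,n)$ time and $O(2^k)$ space.*

As in the original analysis, the space bound counts the dynamic programming table, not the input and its recoloring.

*Proof.* (i) Let $K=\{0,\dots,k-1\}$. For a chain $Q=(q_1,\dots,q_r)$ and an $r$-element set $A\subseteq K$, define
$$D_A(Q)=\det\bigl(\operatorname{col}(q_j)^a\bigr)_{a\in A,\ j\in[r]}.$$
Rows are ordered by increasing $a$, and the empty determinant is $1$. For $r=k$, Vandermonde's formula gives
$$D_K(Q)=\prod_{i<j}\bigl(\operatorname{col}(q_j)-\operatorname{col}(q_i)\bigr),$$
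which is nonzero exactly when $Q$ is colorful.

For $i\in[n+1]$ and $A,B\subseteq K$ with $|A|=|B|$, let
$$T[i,A,B]=\sum_Q D_A(Q)\,D_B(Q),$$
where $Q$ ranges over the chains of $|A|$ intervals that all start at $i$ or later. Then $T[1,K,K]$ is a sum of squares. It is positive exactly for yes-instances.

We have $T[i,\emptyset,\emptyset]=1$, and $T[n+1,A,B]=0$ for $A\ne\emptyset$. In the remaining cases, separate the chains whose first interval $q$ starts at $i$, and expand both determinants along the first column. With $\sigma(a,A)=(-1)^{|\{a'\in A\,:\,a'<a\}|}$, this gives
$$
\begin{aligned}
T[i,A,B]={}&T[i+1,A,B]\\
&+\sum_{q:\,s(q)=i}\ \sum_{a\in A,\,b\in B}\sigma(a,A)\,\sigma(b,B)\,\operatorname{col}(q)^{a+b}\;T[e(q)+1,\,A\setminus\{a\},\,B\setminus\{b\}].
\end{aligned}
$$

Filling the table for decreasing $i$ takes $O(4^kk^2n)$ arithmetic operations. Each entry is a sum over at most $n^k$ chains, and $|D_A(Q)|\le k!\,n^{k^2}$. Thus all entries and intermediate results fit into $O(k^2)$ words, and each operation takes $k^{O(1)}$ time.

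(ii) We keep the color coding (Alon et al., 1995) of the original proof, but store only earliest finishing times. Choose $\delta\colon[\gamma]\to[k]$ uniformly at random, and give each interval $q$ the label $\lambda(q)=\delta(\operatorname{col}(q))$.

For $C\subseteq[k]$, let $F[C]$ be the earliest end of a chain that uses each label in $C$ once and no other label. With $F[\emptyset]=0$ and $\min\emptyset=\infty$, removing the last interval of a chain shows that, for $C\neq\emptyset$,
$$F[C]=\min\bigl\{e(q)\ :\ \lambda(q)\in C,\ s(q)>F[C\setminus\{\lambda(q)\}]\bigr\}.$$
This table has $2^k$ entries and is filled in $O(2^kn)$ time.

If the entry for $C=[k]$ is finite, there is a colorful chain of $k$ intervals. Conversely, a fixed such chain receives distinct labels with probability $k!/k^k\ge e^{-k}$. Therefore $\lceil e^k|\ln\varepsilon|\rceil$ independent trials all fail with probability at most $\varepsilon$. The time bound follows from $2e<5.5$. ∎

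## 5 Conclusion

The dichotomy for Common Independent Set follows from bipartite matching and from the fact that a path of odd order has a unique maximum independent set. No hardness result for a restricted graph class is needed.

For their kernelization lower bound, van Bevern et al. also prove hardness when every job must be scheduled. That statement is not part of the dichotomy, and Lemma 2 does not give it. With at most two intervals per job, as in our instances, scheduling all jobs is a 2-SAT problem.

## References

Theorem numbers refer to the arXiv versions.

- V. E. Alekseev and V. V. Lozin. On local transformations of graphs that preserve the independence number. *Diskretn. Anal. Issled. Oper., Ser. 1*, 5(1):3–19, 1998.
- N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. ACM*, 42(4):844–856, 1995.
- R. Bar-Yehuda, M. M. Halldórsson, J. Naor, H. Shachnai, and I. Shapira. Scheduling split intervals. *SIAM J. Comput.*, 36(1):1–15, 2006.
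- M. Bentert, R. van Bevern, and R. Niedermeier. Inductive $k$-independent graphs and $c$-colorable subgraphs in scheduling: a review. *J. Sched.*, 22, 2019. arXiv:1712.06481.
- P. Berman and M. Karpinski. On some tighter inapproximability results. *Proc. ICALP*, LNCS 1644, 200–209, 1999.
- R. van Bevern, M. Mnich, R. Niedermeier, and M. Weller. Interval scheduling and colorful independent sets. *J. Sched.*, 18(5):449–469, 2015. arXiv:1402.0851.
- C. Brand, H. Dell, and T. Husfeldt. Extensor-coding. *Proc. STOC*, 2018. arXiv:1804.09448.
- J. Chen, S. Lu, S.-H. Sze, and F. Zhang. Improved algorithms for path, matching, and packing problems. *Proc. SODA*, 2007.
- F. V. Fomin, P. A. Golovach, T. Korhonen, and S. Saurabh. Stability in graphs with matroid constraints. arXiv:2404.03979, 2024.
- M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified NP-complete graph problems. *Theor. Comput. Sci.*, 1(3):237–267, 1976.
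- M. M. Halldórsson and R. K. Karlsson. Strip graphs: recognition and scheduling. *Proc. WG*, 2006.
- J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. *SIAM J. Comput.*, 2(4):225–231, 1973.
- R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 63(4):512–530, 2001.
- R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103, 1972.
- V. B. Le and F. Pfender. Complexity results for rainbow matchings. *Theor. Comput. Sci.*, 524:27–33, 2014. arXiv:1312.7253.
- S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolinae*, 15:307–309, 1974.
- F. C. R. Spieksma. On the approximability of an interval scheduling problem. *J. Sched.*, 2(5):215–227, 1999.
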